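\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},heightrounded,textwidth=420pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{linearagain}{Theorem~\ref{thm:linear}}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Fourteen colors suffice for facially-non-repetitive list coloring of plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of a plane graph is facially-non-repetitive if no simple path along the boundary of a face receives the same sequence of colors on its two halves.
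Gutowski proved that such a coloring can be chosen from any lists of size $10^{4\cdot 10^7}$.
We prove that lists of size $14$ suffice.
This also lowers the best bound for coloring without lists from $22$ to $14$.
We further show that any lists of size $486m$ contain sublists of size $m$ from which every choice of colors is facially-non-repetitive.
The previous bound was $O(m^{43046721})$, and linear growth is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.
A \emph{plane graph} is a connected graph with at least one edge, drawn in the plane without crossings.
Its unbounded face is \emph{external} and the other faces are \emph{internal}.
The two orientations of an edge are its \emph{darts}.
We traverse the \emph{boundary walk} of a face with the face on the left, so every dart occurs exactly once on exactly one boundary walk.
A \emph{facial path} is a simple path formed by consecutive darts of a boundary walk.
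A \emph{block} of a graph is a bridge or a maximal $2$-connected subgraph.

A \emph{word} is a finite sequence of colors, which we also call letters.
A word of length $2n\geq 2$ whose two halves are equal is a \emph{repetition of period $n$}; two of its positions at distance $n$ are \emph{partners}.
A word is \emph{non-repetitive} if no consecutive letters in it form a repetition.
Thue~\cite{Thue} constructed arbitrarily long non-repetitive words on three letters.
Alon et al.~\cite{AGHR} carried the notion over to graphs by requiring that no simple path is colored with a repetition.
Dujmovi\'c et al.~\cite{DEJWW} showed that $768$ colors are enough for planar graphs.
The list version of that result fails already for trees, by a construction of Fiorenzi et al.~\cite{FOOZ}.

A vertex coloring of a plane graph is \emph{facially-non-repetitive} if no facial path is colored with a repetition.
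Harant and Jendrol'~\cite{HJ} conjectured that a constant number of colors always suffices.
Bar\'at and Czap~\cite{BC} confirmed this with $24$ colors and showed that $5$ can be necessary.
The best upper bound we know of is $22$, due to Bose et al.~\cite{BDMR}.

A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors.
A list assignment is \emph{proper} if adjacent vertices have disjoint lists.
A plane graph is \emph{facially-non-repetitively $(k:m)$-choosable} if every $k$-list assignment $L$ has sublists $M(v)\subseteq L(v)$ of size $m$ such that every coloring chosen from $M$ is facially-non-repetitive.
For $m=1$ we say \emph{$k$-choosable}.
For plane graphs of maximum degree $\Delta$ and $m=1$, Przyby\l{}o et al.~\cite{PSS} showed that $k=O(\Delta)$ suffices, and Gon\c{c}alves et al.~\cite{GMP} obtained $k=\Delta+O(\sqrt{\Delta})$.
Gutowski~\cite{Gut} removed the dependence on $\Delta$.
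He proved that every plane graph is facially-non-repetitively $(O(m^{43046721}):m)$-choosable, with list size $10^{4\cdot 10^7}$ for $m=1$.
His proof iterates a lemma of G\k{a}gol et al.~\cite{GJKM}, which gives list size $32m^3+1$ for paths.

We improve both the constant and the exponent.

\begin{theorem}\label{thm:main}\leavevmode\newline
Every plane graph is facially-non-repetitively $14$-choosable.
\end{theorem}

\begin{theorem}\label{thm:linear}\leavevmode\newline
For every $m\geq1$, every plane graph is facially-non-repetitively $(486m:m)$-choosable, and some plane graph is not facially-non-repetitively $(5m-1:m)$-choosable.
\end{theorem}

Theorem~\ref{thm:main} improves the bound of $22$ even when all lists are equal.
Theorem~\ref{thm:linear} determines the order of growth in Gutowski's theorem.
We do not determine the optimal constant in either statement.

The proofs use two earlier results.
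The first concerns bipolar orientations, which were brought to this problem in~\cite{Gut}.
An orientation is \emph{$(s,t)$-bipolar} if it is acyclic, $s$ is its only source, and $t$ is its only sink.

\begin{theorem}[Tamassia, Tollis~\cite{TT}]\label{thm:bipolar}\leavevmode\newline
Let a $2$-connected plane graph have an $(s,t)$-bipolar orientation, where $st$ is an edge of the external face.
The boundary of every face $F$ consists of two directed paths from a vertex $s(F)$ to a vertex $t(F)$.
Every vertex other than $s$ and $t$ is an inner vertex of such a path for exactly two faces.
\end{theorem}

The inner vertices of these two paths form the two \emph{sides} of $F$.
One of the sides may be empty.
The second result is needed only for Theorem~\ref{thm:linear}.

\begin{theorem}[Local Lemma; Erd\H{o}s, Lov\'asz, see~{\cite[Chapter~5]{AS}}]\label{thm:lll}\leavevmode\newline
Consider finitely many events, each determined by a subset of a family of independent random variables.
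Write $E\sim E'$ when $E\neq E'$ and their subsets meet.
If there are numbers $x_E\in[0,1)$ with $\Pr(E)\leq x_E\prod_{E'\sim E}(1-x_{E'})$ for every $E$, then with positive probability none of the events occurs.
\end{theorem}

Several further ideas come from earlier work.
Reserving colors for a vertex that will be colored later is the device of Thomassen's $5$-choosability proof~\cite{Tho}.
Our vertex order is a variant of the canonical ordering of de Fraysseix et al.~\cite{FPP}.
Guard vertices, whose colors may not be reused, appear in~\cite{GJKM}.
Our potential arguments follow Miller~\cite{Mil}; see Rosenfeld and Shen~\cite{RS} for their formulation as games.
Rosenfeld~\cite{Ros} recently proved that paths are non-repetitively $3$-choosable, and in the same paper studied a game of forbidding letters that is close to the one in Lemma~\ref{lem:veto}.

\section{Result}

We color the graph one block at a time.
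Within a block we color greedily along a bipolar orientation, so that a vertex lies on the sides of two faces.
Each of these faces forbids three colors: the color of one guard vertex, and two colors that depend on the coloring so far.
A list of seven colors is therefore enough.
Lemma~\ref{lem:order} chooses the orientation so that the guards make the coloring proper on all edges outside a spanning tree.
Lemma~\ref{lem:tree} deals with the tree by cutting the lists from fourteen colors down to seven.
Lemma~\ref{lem:veto} tells a face which two colors to forbid.
These three tools are combined in Lemma~\ref{lem:block}.
Facial paths that pass through several blocks are controlled with Lemmas~\ref{lem:arm} and~\ref{lem:run}.

\begin{lemma}[Ordering Lemma]\label{lem:order}
Let $B$ be a $2$-connected plane graph and let $st$ be an edge of its external face.
There are a linear order of the vertices and a spanning tree $T$, in which $s$ is a leaf adjacent to $t$, with the following properties.
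Directing every edge towards its larger end gives an $(s,t)$-bipolar orientation, and the sides of each face $F$ can be named $Z(F)\neq\emptyset$ and $Y(F)$ so that:
\begin{enumerate}
\item every edge outside $T$ joins $s(F)$ to a vertex of $Z(F)$, for some face $F$;
\item for every face $F$, all vertices of $Z(F)$ precede all vertices of $Y(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard property of the orientations in Theorem~\ref{thm:bipolar}:
\begin{equation}\label{eq:sides}
\text{no directed path leads from one side of a face $F$ to the other.}
\end{equation}
Indeed, such a path, closed by a curve through $F$, would separate $s(F)$ from $t(F)$.
But the edge $st$ and directed paths from $s$ to $s(F)$ and from $t(F)$ to $t$ avoid it, by acyclicity.

Let $S$ be a set of at least two vertices such that $s\in S$, $t\notin S$, and both $B[S]$ and $B-S$ are connected.
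Call a vertex of $S$ \emph{exposed} if it has a neighbor outside $S$.
We claim that there is an exposed vertex $v\neq s$ such that:
\begin{itemize}
\item $B[S]-v$ is connected;
\item for every exposed neighbor $u$ of $v$, the boundary of some face leaves $S$ and meets $S$ in a path with ends $u$ and $v$.
\end{itemize}

Contract $B-S$ to a vertex and delete loops.
Let $e_0=st,e_1,\ldots,e_k$ be the edges at this vertex in cyclic order, let $e_{k+1}=e_0$, and let $p_i$ be the end of $e_i$ in $S$.
These edges form a minimal edge cut of $B$, hence a cycle in the dual.
So for each $i\leq k$, some face contains $e_i$ and $e_{i+1}$ and meets $S$ in a path with ends $p_i$ and $p_{i+1}$.

Call a pair $i<j$ a \emph{span} if $p_i$ and $p_j$ are equal or adjacent, and the set $I=\set{p_h: i<h<j}\setminus\set{p_i,p_j}$ is non-empty.
The pair $0<k+1$ is a span, as $s$ is not a cut vertex.
Fix a span with $j-i$ minimal. Then
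\begin{equation}\label{eq:sep}
\text{every path in $B[S]$ from $I$ to $\set{p_h: h\leq i\text{ or }h\geq j}$ meets $\set{p_i,p_j}$.}
\end{equation}
This is trivial for the pair $0<k+1$.
For any other pair it follows by planarity, using the cycle formed by $e_i$, $e_j$ and, if $p_i\neq p_j$, the edge $p_ip_j$.
In particular $s\notin I$.
Let $v$ be a vertex of $I$ farthest from $s$ in $B[S]$.

Suppose that $B[S]-v$ has a component $K$ that misses $s$.
A path from $s$ to $v$ in $B[S]$ meets $\set{p_i,p_j}$, and $p_i,p_j$ are equal or adjacent, so neither of them is in $K$.
Since $v$ is not a cut vertex of $B$, there is an exposed vertex in $K$.
It belongs to $I$ by~\eqref{eq:sep}, and it is farther from $s$ than $v$, which is impossible.

Now let $u$ be an exposed neighbor of $v$.
By~\eqref{eq:sep}, there are indices $h,h'\in[i,j]$ with $p_h=v$ and $p_{h'}=u$.
Choose them as close as possible.
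As $i<h<j$, we have $|h-h'|<j-i$, so they do not form a span.
Hence $|h-h'|=1$, and the claim follows.

Start with $S=V(B)\setminus\set{t}$ and remove vertices given by the claim until only $s$ remains.
Order the vertices in reverse order of removal, with $s$ first and $t$ last.
Every other vertex has a smaller and a larger neighbor, so the orientation is $(s,t)$-bipolar.
Let $T$ join each vertex other than $t$ to its largest neighbor.
Let $Z(F)$ be the side that contains the second smallest vertex of $F$.

Take an edge $uv$ outside $T$ with $u<v$.
When $v$ was removed from $S$, the vertex $u$ was exposed.
So some face $F$ with $t(F)\notin S$ met $S$ in a path with ends $u$ and $v$.
This path consists of $s(F)$ and initial parts of the two sides.
By~\eqref{eq:sides}, one of the parts is empty.
Thus $u=s(F)$ and $v\in Z(F)$, which gives~(a).

Finally, for each face $F$ with $Y(F)\neq\emptyset$ in turn, draw inside $F$ an edge directed from the last vertex of $Z(F)$ to the first vertex of $Y(F)$.
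By~\eqref{eq:sides}, the graph stays simple and the orientation stays bipolar.
Replace our order by a topological order of the resulting graph.
This gives~(b), while $T$, the orientation of $B$ and the names of the sides are kept.
\end{proof}

In the next lemma, two vertices of the tree keep almost complete freedom of choice.
We will need this next to cut vertices.

\begin{lemma}[Tree Filtering Lemma]\label{lem:tree}
Let $L$ be a $14$-list assignment of a tree, let $t$ and $x$ be distinct vertices, and let $\gamma_0\in L(t)$.
There is a color $\gamma$ such that $M(t)=\set{\gamma_0}$ and any $6$-element set $M(x)\subseteq L(x)\setminus\set{\gamma}$ extend to a proper list assignment $M$ in which every other vertex $u$ has a $7$-element list $M(u)\subseteq L(u)$.
\end{lemma}

\begin{proof}
Let $t=u_0,u_1,\ldots,u_k=x$ be the path in the tree.
For odd $i<k$ in increasing order, choose a $13$-element set $L'(u_i)\subseteq L(u_i)\setminus\set{\gamma_{i-1}}$ and a color $\gamma_{i+1}\in L(u_{i+1})\setminus L'(u_i)$.
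Put $\gamma=\gamma_{k-1}$ if $k$ is odd, and choose $\gamma$ arbitrarily otherwise.

For $i=k-1,\ldots,1$ we choose a $7$-element sublist $M(u_i)$ disjoint from $M(u_{i+1})$, with $M(u_i)\subseteq L'(u_i)$ for odd $i$ and $\gamma_i\in M(u_i)$ for even $i$.
For odd $i$ this is possible because $M(u_{i+1})$ has at most six colors in $L'(u_i)$.
For even $i$ it is possible because $\gamma_i\notin M(u_{i+1})$.
Also $\gamma_0\notin M(u_1)$.
The remaining vertices choose seven colors each, in order of distance from the path.
\end{proof}

We describe the task of one side of a face as a game.
It starts with a word $A$ that is either empty, or non-repetitive with a last letter that occurs in it only once.
An opponent appends letters $w_q,w_{q-1},\ldots,w_1$ in this order, each different from the letter before it.
The indices count down to the end of the game.
Before each move we may \emph{veto} two colors, which the opponent cannot use in that move.

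A \emph{pattern of length $g$ starting at $j$}, where $1\leq g\leq j\leq q$, predicts one color for each of $w_j,\ldots,w_{j-g+1}$.
The prediction for $w_i$ may depend on anything known before $w_i$ is chosen.
The pattern \emph{comes true} if all its predictions are right.
For example, the \emph{closing pattern} at $j$ has length $j$ and predicts that each of $w_j,\ldots,w_1$ equals the letter $j+1$ places before it.
Here and below, a pattern that refers to a non-existent position is omitted.

Fix numbers $1=a_0\leq a_1\leq\cdots$.
The \emph{cost} of a pattern of length $g$ starting at $j$ is $a_{j-g}$.
The \emph{budget} at $j\geq1$ is
\[
d_j=3a_{j-1}-a_j-(a_{j-2}+a_{j-4}+\cdots),
\]
where the sum in parentheses runs over positive indices only.

\begin{lemma}[Veto Lemma]\label{lem:veto}
Suppose that, in a given family of patterns, the total cost of those starting at $j$ is at most $d_j$ for $j<q$, and less than $d_q+a_q$ for $j=q$.
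We can veto so that no pattern of the family comes true and $Aw_q\cdots w_2$ is non-repetitive.
If the family includes the closing patterns, then $Aw_q\cdots w_1w_0$ is non-repetitive for every color $w_0\neq w_1$.
\end{lemma}

\begin{proof}
Put $b_0=0$ and $b_e=a_e-b_{e-1}$ for $e\geq1$.
Then $0\leq b_e\leq a_e$, and $b_1+\cdots+b_{j-2}=a_{j-2}+a_{j-4}+\cdots$.
For $e\geq1$ and $n\geq2$, add an auxiliary pattern of length $n$ starting at $e+n$, which predicts that each letter equals the one $n$ places before it.
Give this pattern the reduced cost $b_e$.

The \emph{load} after $w_j$ is the total cost of the patterns that made a prediction for $w_j$ and have been right so far.
We keep it below $a_{j-1}$.
Before $w_j$ is chosen, consider the patterns that predict $w_j$ and have made no mistake.
Those that started earlier cost less than $a_j$ in total, and there are none if $j=q$.
In both cases the total cost of all the considered patterns is less than
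\[
a_j+d_j+b_1+\cdots+b_{j-2}=3a_{j-1}.
\]
Each of them predicts a single color, so at most two colors would give a load of at least $a_{j-1}$.
We veto these colors.

No pattern of the family comes true, since its cost alone would reach the bound on the load.
A repetition in the resulting word has period $n\geq2$, and its second half lies after $A$, by the assumption on $A$.
Suppose it ends at $w_{e+1}$ with $e\geq1$.
Then the auxiliary patterns of length $n$ starting at $e+n$ and, if $e\geq2$, at $e+n-1$ contribute $b_e+b_{e-1}=a_e$ to the load after $w_{e+1}$, which is impossible.
Finally, a repetition of period $n$ that ends at $w_1$ or $w_0$ makes the closing pattern at $n-1$ come true.
\end{proof}

We use two sequences of costs, one for internal faces and one for the external face.
Both continue by doubling.
\[
\begin{array}{cc|rrrrrrrrrr}
 & j & 0&1&2&3&4&5&6&7&8&9\\ \hline
\text{internal} & a_j & 1&1&2&3&5&9&18&39&78&156\\
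 & d_j & &2&1&2&2&2&2&2&14&26\\ \hline
\text{external} & a_j & 1&2&4&8&16&32&64&128&256&512\\
 & d_j & &1&2&2&4&6&12&22&44&86
\end{array}
\]
For the internal sequence and $j\geq8$ we have $d_{j+2}=d_j+a_{j-1}=d_j+39\cdot2^{j-8}$, so $d_j\geq2+2^{j-5}$ by induction.
For the external sequence, summing a geometric series gives $d_j>2^j/6$.
Both sequences satisfy $a_j\leq2^j$.

\medskip

From now on, $G$ is a fixed plane graph and $\rho$ is a vertex of its external face.
Root the tree of blocks and cut vertices at $\rho$, adding $\rho$ as a node if necessary.
The \emph{root} of a block is its vertex nearest to $\rho$; it lies on the external face of the block.
Order the blocks by a depth-first preorder of this tree.
When two blocks have the same root and one is drawn in an internal face of the other, visit the enclosing block first.

A facial path of $G$ splits into \emph{segments}, its maximal subpaths with all edges in one block.
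Each segment follows the boundary of a face of its block.
The segment in the earliest block is the \emph{core}.
The other segments form two \emph{arms}, possibly empty, which we read away from the core.

\begin{lemma}[Arm Lemma]\label{lem:arm}\leavevmode
\begin{enumerate}
\item The blocks along an arm are in increasing order, and all blocks of one arm, called the \emph{first}, precede all blocks of the other.
\item Each segment of an arm starts at the root of its block and follows the external face of that block.
\item A dart of a block that is incident with the root of that block lies in an arm of at most one maximal facial path.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple path traces a path in the tree of blocks and cut vertices.
Its top node is either the block of the core, or the common root of this block and a later one.
This gives~(a) and the first part of~(b).

Let $B$ be a block of an arm.
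The core is drawn in the closure of the external face of $B$.
If the two blocks have the same root, this holds by the choice of the order.
Otherwise it holds because the core is connected to $\rho$ in $G-V(B)$.
The face of $G$ along our path is incident with the edges of the core, so it lies in the external face of $B$. This proves~(b).

For~(c), let $s$ be the root.
If the dart lies in an arm, then the dart next to it at $s$ on the boundary walk belongs to a different block.
From this occurrence of $s$, follow the boundary walk in each direction separately for as long as it stays simple.
Apart from $s$, the two paths lie in different components of $G-s$.
Their union is therefore the only maximal facial path through these two darts.
\end{proof}

In each block $B$, write the boundary of the external face as $s,x_1,\ldots,x_r$, where $s$ is the root, and put $t=x_r$.
For a bridge, $r=1$.
For any other block, apply Lemma~\ref{lem:order} to $B$ and $st$.
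The external face $F$ of such a block has $Z(F)=(x_1,\ldots,x_{r-1})$ and $Y(F)=\emptyset$.
We color $\rho$ first and then the blocks in order.
In each block we color $t$ first, and then the other uncolored vertices in the order from Lemma~\ref{lem:order}.
The colors of a side, as they are chosen, are the letters of a veto game.

For $n\geq64$, set
\[
g(n)=\floor{n/8}+2.
\]
Let $R$ be a facial path of $G$ that follows a face of a block and consists of $g(n)$ vertices of one side of that face.
Shift $R$ by $n$ steps, forward or backward, along its boundary walk in $G$.
If every vertex of $R$ is colored after its shifted copy, we get a \emph{long pattern} for that side: it predicts that every vertex of $R$ receives the color of its copy.
In any game, no long pattern starts at $j<10$, and the long patterns starting at $j\geq10$ cost at most
\begin{equation}\label{eq:long}
2\sum_{n\geq64}2^{j-g(n)}=2^{j-5}.
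\end{equation}

Call a finite set of non-empty words \emph{sparse} if, for every $j\geq1$, it has at most $5+(3/2)^j$ words of length at most $j$.

\begin{lemma}[Block Coloring Lemma]\label{lem:block}
Let $L$ be a $14$-list assignment of $G$, and let $\U$ and $\U'$ be sparse sets.
Any coloring $c$ of $\rho$ and of the blocks before $B$ extends to $B$, with colors chosen from $L$, so that:
\begin{enumerate}
\item no facial path of $B$ is colored with a repetition, and $c(x_i)\neq c(s)$ for all $i$;
\item no prefix of $c(x_1)\cdots c(x_r)$ is in $\U$, and no prefix of $c(x_r)\cdots c(x_1)$ is in $\U'$;
\item no long pattern on a side of a face of $B$ comes true.
\end{enumerate}
\end{lemma}

\begin{proof}
A sparse set has at most six words of length one.
So if $B$ is a bridge, at most $13$ colors are forbidden for $x_1$.
Assume now that $B$ is $2$-connected.

Choose $c(t)$ different from $c(s)$ and from the first letters of twelve shortest words of $\U'$.
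Apply Lemma~\ref{lem:tree} to $T-s$ with $x=x_1$ and $\gamma_0=c(t)$.
Let $M(x_1)$ consist of six colors different from $\gamma$, from $c(s)$, and from the first letters of six shortest words of $\U$.
(If a set has fewer words, use all of them.)
Condition~(b) will hold for the words used here, so we delete them from $\U'$ and $\U$, respectively.

The \emph{guard} of $Z(F)$ is $s(F)$, and the guard of $Y(F)$ is the last vertex of $Z(F)$.
A guard is colored before its side.
Every vertex $u\neq s,t$ lies on two sides.
We color it from $M(u)$, avoiding the colors of the two guards and the four colors vetoed in the two games.
This is possible since $|M(u)|=7$ for $u\neq x_1$, while the six colors of $M(x_1)$ already avoid the color of the guard $s$.
The coloring is proper on $T$ by the choice of $M$ and $c(t)$, and on all other edges by Lemma~\ref{lem:order}(a).
It remains to specify the games.
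Each of them includes its long patterns, which will give~(c).

\smallskip
\emph{The external face.}
Play with the external costs, with $A$ empty, $q=r-1$, and $w_j=c(x_{r-j})$.
Include the closing patterns.

For each remaining word $u_1\cdots u_{j+1}\in\U'$ with $j\leq q$, include the pattern that predicts $w_i=u_{i+1}$ for $i=j,\ldots,1$.
It has cost $1$.
At most $\max\set{0,(3/2)^{j+1}-7}$ of the remaining words have length $j+1$.
So there are none for $j\leq4$, and at most $4,10,18,31,50$ for $j=5,\ldots,9$.
Together with the closing pattern, they fit within $d_j$.
For $j\geq10$ we have $(3/2)^{j+1}\leq2^j/8$, so by~\eqref{eq:long} all patterns listed so far that start at $j$ cost at most $2^j/8+2^j/32<d_j$.

For each remaining word $u\in\U$ with $|u|\leq r$, include the pattern starting at $q$ that predicts the first $\min\set{|u|,q}$ letters of $u$.
Let $N_j\leq(3/2)^j-1$ count the remaining words of $\U$ of length at most $j$.
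These patterns cost
\[
2^q\Bigl(\sum_{j=1}^{q-1}N_j2^{-j-1}+N_{q+1}2^{-q}\Bigr)\leq2^q\Bigl(1-\tfrac12\bigl(\tfrac34\bigr)^q\Bigr)<a_q .
\]
Thus Lemma~\ref{lem:veto} applies.
It gives~(b) and shows that $c(x_1)\cdots c(x_r)$ is non-repetitive.
The color $c(s)$ occurs only once on the external face, so~(a) holds for this face.

\smallskip
\emph{An internal face $F$.}
Write $Z(F)=(z_p,\ldots,z_1)$ and $Y(F)=(y_q,\ldots,y_1)$ in the order of coloring.
The boundary cycle of $F$ is
\[
z_1,z_2,\ldots,z_p,\ s(F),\ y_q,\ldots,y_1,\ t(F).
\]
Set
\[
h(n)=\begin{cases}1&\text{for }n=2,3,\\ \ceil{n/2}&\text{for }n\geq4,\end{cases}
\qquad
h'(n)=\begin{cases}1&\text{for }n=4,5,\\ \floor{n/2}&\text{for }n\geq6,\end{cases}
\]
so that $h(n)+h'(n)\leq n$ for $n\geq4$.
Both games use the internal costs.

On $Z(F)$ we play with $A$ empty.
For each $n\geq2$ we include the pattern
\begin{equation}\label{eq:z}
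c(z_i)=c(z_{n+i})\quad\text{for }i=h(n),\ldots,1.
\end{equation}
These patterns have cost $1$, and at most $2,1,2,2,2,\ldots$ of them start at $1,2,3,4,5,\ldots$, respectively.
By~\eqref{eq:long}, Lemma~\ref{lem:veto} applies.
In particular, $c(z_2)\cdots c(z_p)c(s(F))$ is non-repetitive, and its last letter occurs only once.

If $Y(F)\neq\emptyset$, we play on $Y(F)$ with this word as $A$.
We include the closing patterns and, for each $n\geq4$ with $c(z_{n+1})=c(z_1)$, the pattern
\begin{equation}\label{eq:y}
c(y_i)=c(z_{n-i})\quad\text{for }i=h'(n),\ldots,1.
\end{equation}
The coloring is proper, so no two consecutive values of $n$ qualify.
Hence at most one pattern~\eqref{eq:y} starts at any $j$, and none starts at $2$.
With the closing patterns, the counts are again at most $2,1,2,2,2,\ldots$, and Lemma~\ref{lem:veto} applies.

Suppose that a path $P$ along $F$ is colored with a repetition of period $n$. Then $n\geq2$.
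The word $c(z_2)\cdots c(z_p)c(s(F))c(y_q)\cdots c(y_1)c(t(F))$ is non-repetitive.
This follows from Lemma~\ref{lem:veto} if $Y(F)\neq\emptyset$, and otherwise from the fact that $c(s(F))$ occurs in it only once.
So $P$ contains $z_1$.

The color of $z_1$ differs from the colors of $s(F)$, $t(F)$ and all of $Y(F)$, so the partner of $z_1$ is in $Z(F)$.
On the other hand, the partner of $s(F)$ cannot be in $Z(F)$.
If $P$ went from $z_1$ to its partner through $t(F)$, then all vertices of $F$ outside $Z(F)$ would lie strictly between these two, and $s(F)$ would have no possible partner.
So the partner of $z_1$ is $z_{n+1}$, reached along $Z(F)$.

Read $P$ in this direction, and let its first half end at $z_k$, where $1\leq k\leq n$.
The partners of $z_1,\ldots,z_k$ do not include $s(F)$, so they are $z_{n+1},\ldots,z_{n+k}$.
Since~\eqref{eq:z} does not come true, $k<h(n)$.
Therefore $n\geq4$ and $n-k-1\geq h'(n)$.
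The $n-k$ vertices before $z_1$ have partners $z_n,\ldots,z_{k+1}$, so they too do not include $s(F)$.
They are thus $t(F),y_1,\ldots,y_{n-k-1}$, and the partner of $y_i$ is $z_{n-i}$.
So~\eqref{eq:y} comes true, which is impossible.
\end{proof}

The long patterns leave a margin of safety for extending a word through further blocks.
An \emph{$n$-run} in a word is an interval of positions, each carrying the same letter as the position $n$ places before it.
A word contains a repetition of period $n$ exactly when it has an $n$-run of length $n$.
The maximum length of an $n$-run does not change when the word is reversed.

\begin{lemma}[Run Lemma]\label{lem:run}
Let $n\geq64$, let $P$ be a facial path of $G$, and let $B$ be a block colored by Lemma~\ref{lem:block}.
\begin{enumerate}
\item If the core of $P$ lies in $B$, every $n$-run in its colors has length at most $n/2$.
\item Suppose that a segment of an arm of $P$ lies in $B$.
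Let $W$ be the colors of the part of $P$ in earlier blocks, read towards the root $s$ of $B$, and let $X$ be the colors of the segment after $s$.
Every $n$-run of $WX$ whose positions all lie in $X$ has length at most $0.3n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial for a bridge.
For~(a), let the core follow the face $F$ of $B$.
An $n$-run of length $\floor{n/2}+1\geq3g(n)$ pairs up two disjoint subpaths with equal colors.
At most two pairs involve $s(F)$ or $t(F)$, so some $g(n)$ consecutive pairs involve neither.
These pairs form two disjoint subpaths, each within a side of $F$.
One of them is colored entirely after the other; if the sides differ, this is Lemma~\ref{lem:order}(b).
Thus a long pattern comes true, a contradiction.

For~(b), the vertices of $X$ form an initial part of $x_1,\ldots,x_r$ or of $x_r,\ldots,x_1$.
Discard from the run the position of $t$, if present.
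For each other vertex of the run, consider the vertex $n$ places before it.
That vertex is colored earlier, unless we read $x_r,\ldots,x_1$ and it is one of $x_1,\ldots,x_{r-1}$.
The two cases split the run into at most two intervals.
If the first interval had $g(n)$ vertices, a long pattern on them would come true.
If the second had $g(n)$ vertices, a long pattern on the vertices $n$ places before them would come true.
So the run has length at most $2g(n)-1\leq n/4+3\leq0.3n$.
\end{proof}

To finish the proof of the first theorem, we show that all the requirements of an arm on its next block can be expressed by one sparse set.

\begin{mainagain}\leavevmode\newline
Every plane graph is facially-non-repetitively $14$-choosable.
\end{mainagain}

\begin{proof}
Color $\rho$ from its list, and color the blocks in order using Lemma~\ref{lem:block}.
We follow each maximal facial path $P$ through this process.
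By Lemma~\ref{lem:arm}(a), its core is colored first, then its first arm, and then its second arm.
Put $\beta=3/4$ while the first arm is being colored, and $\beta=1$ for the second.
Let $W$ be the colors of the segments of $P$ colored so far, read towards the growing end.
Let $\ell_n\geq0$ be the length of the longest $n$-run ending at the last position of $W$, and put $\lambda=5/4$.
We maintain three invariants:
\begin{itemize}
\item $W$ is non-repetitive;
\item for $n\geq64$, every $n$-run of $W$ is shorter than $\beta n$;
\item $\Gamma(W):=\sum_{n\geq64}\lambda^{\ell_n-\beta n}\leq1.02$.
\end{itemize}
The core is non-repetitive by Lemma~\ref{lem:block}(a).
At the start of either arm, all $n$-runs with $n\geq64$ have length at most $(\beta-1/4)n$.
This follows from Lemma~\ref{lem:run}(a) for the first arm, and from the second invariant for the second arm.
So at that moment $\Gamma(W)\leq\sum_{n\geq64}\lambda^{-n/4}<0.52$, and the invariants hold.

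\smallskip
\emph{Forbidden words.}
Suppose that the next segment of the arm lies in a block $B$ with root $s$.
Call $n$ \emph{active} if $\ell_n\geq1$.
For active $n$, let $\pi_n$ be the infinite word that repeats the last $n$ letters of $W$.
We define a set $\U_P$ with two kinds of words.

First, for every active $n<64$, include the prefix of $\pi_n$ of length $n-\ell_n\geq1$.
At most $j+4$ of these words have length at most $j$.
Indeed, at most $j-1$ of them come from $n\leq j$, as $1$ is not active.
If two of them come from $n'>n>j$, then $\ell_n,\ell_{n'}\geq n-j$.
The last $n-j$ letters of $W$ then occur both $n$ and $n'$ places earlier, which gives an $(n'-n)$-run of length $n-j$.
As $W$ is non-repetitive, $n'-n\geq n-j+1$, that is, $n'-j+1\geq2(n-j+1)$.
The numbers $n-j+1$ lie between $2$ and $63$, so there are at most five of them.

Second, for a non-empty word $u$, put
\[
\Gamma_u=\sum_n\lambda^{\ell_n+|u|-\beta n},
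\]
where the sum is over the active $n\geq64$ for which $u$ is a prefix of $\pi_n$.
Include every word $u$ with $\Gamma_u\geq1$ that has no shorter non-empty prefix with this property.
Each active $n$ contributes to at most one of these words.
So there are finitely many of them, and they satisfy
\[
\sum_u\lambda^{-|u|}\leq\sum_u\lambda^{-|u|}\Gamma_u\leq\Gamma(W)\leq1.02.
\]

Altogether, $\U_P$ has at most $j+4+\floor{1.02\cdot(5/4)^j}$ words of length at most $j$.
For $j=1,2,3,4$ this equals $6,7,8,10$, which is at most $5+(3/2)^j$.
For $j\geq5$ the same inequality holds even without rounding down, by induction.
So $\U_P$ is sparse.

By Lemma~\ref{lem:arm}(b) and~(c), at most two maximal facial paths have an arm segment in $B$, one for each dart at $s$ on the external face of $B$.
One of these segments reads $x_1,x_2,\ldots$ after $s$, and the other reads $x_r,x_{r-1},\ldots$.
We apply Lemma~\ref{lem:block} with their sets $\U_P$ as $\U$ and $\U'$, using the empty set where there is no such path.

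\smallskip
\emph{The invariants are preserved.}
Let $X$ be the word appended to $W$.
It is non-repetitive, it does not contain $c(s)$, and it has no prefix in $\U_P$.
In particular, $\Gamma_u<1$ for every non-empty prefix $u$ of $X$.

Let $n\geq64$.
An $n$-run of $WX$ within $W$ is shorter than $\beta n$, and one within $X$ has length at most $0.3n$ by Lemma~\ref{lem:run}(b).
If an $n$-run meets both $W$ and $X$, then $n$ is active and the run has length at most $\ell_n+|u|$, for a common prefix $u$ of $X$ and $\pi_n$.
This is less than $\beta n$, since $\Gamma_u<1$.
So the second invariant holds.
Splitting the periods according to whether their final run reaches back into $W$, we get the third:
\[
\Gamma(WX)\leq\Gamma_X+\sum_{n\geq64}\lambda^{-0.45n}<1+0.017.
\]

By the second invariant, a repetition in $WX$ has period $n<64$.
It meets both $W$ and $X$, so it contains the position of $s$.
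That position is in the second half, since $c(s)$ does not occur in $X$.
Then $n$ is active and $X$ begins with the first $n-\ell_n$ letters of $\pi_n$, which we have forbidden.
So the first invariant holds as well.

When all blocks are colored, the colors of every maximal facial path form a non-repetitive word.
\end{proof}

For the second theorem we follow the outline of~\cite{Gut}: we first separate the lists of nearby vertices, and then treat the longer paths using only their regular vertices.
The bound becomes linear because we cut each list into intervals with respect to one common order of the colors.
Two random intervals are then unlikely to meet, however large $m$ is.

\begin{linearagain}\leavevmode\newline
For every $m\geq1$, every plane graph is facially-non-repetitively $(486m:m)$-choosable, and some plane graph is not facially-non-repetitively $(5m-1:m)$-choosable.
\end{linearagain}

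\begin{proof}
Every vertex $u\neq\rho$ is a non-root vertex of exactly one block $B$.
Let $u$ \emph{mark} the darts at $u$ on the external face of $B$ and on the faces of $B$ that have $u$ on a side.
There are at most two such faces, so $u$ marks at most four darts.
A vertex of a facial path is \emph{regular} for that path if the path uses a dart marked by the vertex, and \emph{special} otherwise.
For each $k$, a vertex is regular for at most $4k$ facial paths with $k$ edges, and it is a regular end of at most four of them.

By Lemma~\ref{lem:arm}(b), all special vertices of a facial path lie in its core.
If the core follows the external face of its block, only the root can be special.
If it follows an internal face $F$, only $s(F)$ and $t(F)$ can be special.

Let $H$ be the graph that joins the ends of every facial path with at most six edges.
Charge an edge of $H$ to a regular end of such a path, when there is one.
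Each vertex is charged at most $24$ times.
The uncharged edges have the form $s(F)t(F)$.
They form a planar graph, since within each block they can be drawn in distinct faces.
Thus every subgraph of $H$ has average degree less than $2(24+3)=54$.
Order the vertices so that each has at most $53$ earlier neighbors in $H$.
From lists of size $486m=54\cdot9m$, we can greedily choose sublists of size $9m$ that are disjoint along the edges of $H$.
This excludes repetitions of period at most $6$.

Fix a linear order of all colors, and cut each sublist into nine consecutive intervals of $m$ colors.
Each vertex $u$ independently takes one of its intervals as $M(u)$, uniformly at random.
Consider two distinct vertices $u$ and $v$, and scan their common colors in increasing order.
The indices of the two intervals that contain the current color never decrease.
So at most $17$ of the $81$ pairs of intervals meet, and
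\[
\Pr\bigl(M(u)\cap M(v)\neq\emptyset\bigr)\leq17/81.
\]

For a facial path $P$ with $2n\geq14$ vertices, fix $n-2$ pairs of regular vertices at distance $n$ along $P$.
Let $E_P$ be the event that the two chosen intervals meet in each of these pairs.
The pairs are disjoint, so $\Pr(E_P)\leq(17/81)^{n-2}$.
Put $x_{E_P}=4^{2-n}$.
Over all events that involve a given vertex, these numbers sum to at most
\[
\sum_{n\geq7}4(2n-1)4^{2-n}=\frac{41}{576}.
\]
The event $E_P$ involves $2(n-2)$ vertices, so
\[
x_{E_P}\prod_{E'\sim E_P}(1-x_{E'})\geq\left(\frac14\Bigl(\frac{535}{576}\Bigr)^2\right)^{n-2}>\Bigl(\frac{17}{81}\Bigr)^{n-2}.
\]
By Theorem~\ref{thm:lll}, some choice of $M$ avoids all the events.
Every coloring chosen from this $M$ is facially-non-repetitive.

For the lower bound, take the wheel with five spokes, drawn so that the rim bounds a face, and give all vertices the same list.
Let $M$ be sublists of size $m$ from which every coloring is facially-non-repetitive.
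Then $M$ is proper.
Call a diagonal of the rim \emph{bad} if the sublists of its ends meet.
Two crossing bad diagonals would allow a repetition of period $2$.
So the bad diagonals do not cross, and some rim vertex is an end of all of them.
The other four rim vertices and the hub have pairwise disjoint sublists.
Hence the common list has at least $5m$ colors.
\end{proof}

\section{Discussion}

The least $C$ such that every plane graph is facially-non-repetitively $C$-choosable now satisfies $5\leq C\leq14$.
The same bounds hold for coloring without lists.
We have not closed this gap, and we know of no plane graph that needs lists of size $6$.

Our proof needs $14$ colors in two separate places: within a block, where $14=2\cdot(3+3+1)$, and at a bridge, where each of two arms can forbid six colors.
Rosenfeld~\cite{Ros} showed, with the help of a computer, that one veto per move keeps a word non-repetitive when it grows from the empty word.
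This suggests that there is room for improvement.
Closing a word around a face is a stronger demand, however: the patterns~\eqref{eq:z} can use up both of our vetoes at the last vertex of a side.

For sublists of size $m$, the least sufficient list size lies between $5m$ and $486m$.
We have not tried to optimize the latter constant.
It would be interesting to decide whether $5m$ is enough for every $m$, as it is for proper colorings by Thomassen's argument~\cite{Tho,Gut}.

\begin{thebibliography}{99}

\bibitem{AGHR}
N.~Alon, J.~Grytczuk, M.~Ha\l{}uszczak, and O.~Riordan.
Nonrepetitive colorings of graphs.
\emph{Random Structures Algorithms}, 21:336--346, 2002.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BC}
J.~Bar\'at and J.~Czap.
Facial nonrepetitive vertex coloring of plane graphs.
\emph{J. Graph Theory}, 74:115--121, 2013.

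\bibitem{BDMR}
P.~Bose, V.~Dujmovi\'c, P.~Morin, and L.~Rioux-Maldague.
New bounds for facial nonrepetitive colouring.
\emph{Graphs Combin.}, 33:817--832, 2017. arXiv:1604.01282.

\bibitem{DEJWW}
V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak, and D.~R. Wood.
Planar graphs have bounded nonrepetitive chromatic number.
\emph{Adv. Comb.}, 2020:5, 2020.

\bibitem{FOOZ}
F.~Fiorenzi, P.~Ochem, P.~Ossona de Mendez, and X.~Zhu.
Thue choosability of trees.
\emph{Discrete Appl. Math.}, 159:2045--2049, 2011.

\bibitem{FPP}
H.~de Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10:41--51, 1990.

\bibitem{GJKM}
A.~G\k{a}gol, G.~Joret, J.~Kozik, and P.~Micek.
Pathwidth and nonrepetitive list coloring.
\emph{Electron. J. Combin.}, 23(4):P4.40, 2016. arXiv:1601.01886.

\bibitem{GMP}
D.~Gon\c{c}alves, M.~Montassier, and A.~Pinlou.
Entropy compression method applied to graph colorings.
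arXiv:1406.4380, 2014.

\bibitem{Gut}
G.~Gutowski.
Every plane graph is facially-non-repetitively $C$-choosable.
\emph{Electron. J. Combin.}, 25(1):P1.74, 2018. arXiv:1706.09685.

\bibitem{HJ}
J.~Harant and S.~Jendrol'.
Nonrepetitive vertex colorings of graphs.
\emph{Discrete Math.}, 312:374--380, 2012.

\bibitem{Mil}
J.~S. Miller.
Two notes on subshifts.
\emph{Proc. Amer. Math. Soc.}, 140:1617--1622, 2012.

\bibitem{PSS}
J.~Przyby\l{}o, J.~Schreyer, and E.~\v{S}krabul'\'akov\'a.
On the facial Thue choice number of plane graphs via entropy compression method.
\emph{Graphs Combin.}, 32, 2016. arXiv:1308.5128.

\bibitem{Ros}
M.~Rosenfeld.
Avoiding squares over words with lists of size three.
arXiv:2611.26768, 2026.

\bibitem{RS}
M.~Rosenfeld and A.~Shen.
Local obstructions in sequences revisited.
arXiv:2503.20529, 2025.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
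\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\bibitem{Tho}
C.~Thomassen.
Every planar graph is $5$-choosable.
\emph{J. Combin. Theory Ser. B}, 62:180--181, 1994.

\bibitem{Thue}
A.~Thue.
\"Uber unendliche Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.}, 7:1--22, 1906.

\end{thebibliography}

\end{document}
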